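\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{Khovanov-Rozansky Chain Complexes of Open $2$-braids via Free Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Wu's simplification of the Khovanov-Rozansky chain complexes of open $2$-braids. At the level of bimodules, the cube of a positive $2$-braid is a truncated free resolution over the ring of a wide edge, and the simplified complex is an explicit subcomplex with the same homology. The quotient is exact and free, hence contractible. Negative braids are treated dually. The proof uses neither induction on the braid nor Gaussian elimination.
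\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $\mathsf{b}$ be the positive generator of the braid group on two strands. The Khovanov-Rozansky chain complex of the open braid $\mathsf{b}^{\pm n}$ is a cube with $2^n$ vertices. Following Krasner's computation \cite{Krasner-twists} for oppositely oriented strands, Wu \cite[Theorem 1.1]{Wu} showed for even $n$ that this cube is homotopy equivalent to a complex with only $n+1$ summands. He applied this to the $\mathfrak{sl}(N)$ Rasmussen invariants of knots containing long $2$-braids. The purpose of this paper is to give a simpler proof of his simplification theorem, starting from the definition of the complex.

As in \cite{Wu}, the letter $C$ stands for any one of three complexes: the original one \cite{KR}, with potential $x^{N+1}$; the equivariant one \cite{Krasner-equi}, with potential $x^{N+1}-ax$; and the deformed one \cite{Gornik}, with potential $x^{N+1}-x$. Here $\deg x=2$ and $\deg a=2N$. Each is a complex over the homotopy category of matrix factorizations. The symbol $\{q^s\}$ raises the $q$-grading, or in the deformed case the $q$-filtration, by $s$.

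\subsection{The simplified chain complexes}
Mark the entrances of a $2$-braid by $x_3,x_4$ and its exits by $x_1,x_2$. Let $\Gamma_0$ be the pair of arcs from $x_3$ to $x_1$ and from $x_4$ to $x_2$, and let $\Gamma_1$ be the wide edge with the same four ends. In the conventions of \cite{Wu},
\[
C(\mathsf{b})=\Big[C(\Gamma_1)\{q^{N}\}\xrightarrow{\chi^1}C(\Gamma_0)\{q^{N-1}\}\Big],\qquad
C(\mathsf{b}^{-1})=\Big[C(\Gamma_0)\{q^{1-N}\}\xrightarrow{\chi^0}C(\Gamma_1)\{q^{-N}\}\Big],
\]
with $C(\Gamma_0)$ in homological degree $0$. The complex $C(\mathsf{b}^{\pm n})$ is the tensor product of $n$ copies of $C(\mathsf{b}^{\pm1})$ over the variables marking the intermediate points. Put
\[
\delta_l=\begin{cases} x_1-x_3 & \text{if $l$ is odd,}\\ x_1-x_4 & \text{if $l$ is even.}\end{cases}
\]

\begin{theorem}\label{thm-main}
Let $n\geq1$ and $s_l=n(N-1)+2l-1$. In each of the three versions, $C(\mathsf{b}^{n})$ is homotopy equivalent to
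\[
0\to C(\Gamma_1)\{q^{s_n}\}\xrightarrow{\delta_{n-1}}\cdots\xrightarrow{\delta_2}C(\Gamma_1)\{q^{s_2}\}\xrightarrow{\delta_1}C(\Gamma_1)\{q^{s_1}\}\xrightarrow{\chi^1}C(\Gamma_0)\{q^{n(N-1)}\}\to0,
\]
and $C(\mathsf{b}^{-n})$ is homotopy equivalent to
\[
0\to C(\Gamma_0)\{q^{-n(N-1)}\}\xrightarrow{\chi^0}C(\Gamma_1)\{q^{-s_1}\}\xrightarrow{\delta_1}C(\Gamma_1)\{q^{-s_2}\}\xrightarrow{\delta_2}\cdots\xrightarrow{\delta_{n-1}}C(\Gamma_1)\{q^{-s_n}\}\to0.
\]
In both complexes $C(\Gamma_0)$ has homological degree $0$. The equivalences and homotopies are linear over the polynomials in $x_1,\dots,x_4$ (and $a$) and preserve the $q$-grading or $q$-filtration.
\end{theorem}

The case $n=2k$ is \cite[Theorem 1.1]{Wu}.

\subsection{Earlier proofs and the present one}
Wu adds one full twist at a time. He constructs two explicit forms of the second MOY decomposition, applies Gaussian elimination \cite{Bar-Natan}, and identifies the maps that survive. The result is now standard for Rouquier's complexes of Soergel bimodules \cite{Rouquier}, and the shortest earlier proof we know works there. One tensors the answer with another crossing, writes the differentials as matrices with respect to a splitting of the double wide edge, cancels, and computes the new differentials. One then passes to matrix factorizations. An odd analogue of the result is \cite[Proposition 4.3]{KPV}. Maltoni \cite{Maltoni} reduces all positive Rouquier complexes by a Morse-theoretic form of Gaussian elimination, and Wang \cite{Wang} finds the minimal complexes of $2$-braids with arbitrary colors.

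Our proof omits the induction, the matrices and the cancellations. The bimodule $B$ of a wide edge is a commutative ring, and every vertex of the cube but one is a free $B$-module. This freeness is all we use of the MOY decomposition, and it takes one line to prove. It reduces the homotopy equivalence to a comparison of homology. That comparison is immediate, because the cube is the tensor product of $n$ short exact sequences and the simplified complex is their splice. The differentials $\delta_l$ are simply inherited from the cube.

Several of the ideas involved come from elsewhere. The closest precedent is the work of Abel and Hogancamp \cite{AH}, who study resolutions of the identity bimodule by free $B$-modules, on any number of strands, and relate them to the limit of powers of the full twist. That the homology of a Rouquier complex is a twisted identity bimodule goes back to \cite{Rouquier}. The comparison of a tensor product of extensions with their Yoneda splice is classical; see \cite{Schwede}. The passage from bimodules to matrix factorizations, called stabilization, is developed in \cite{Webster,Becker,CM}, and we reprove the small part of it that we need. Our contribution is to combine these ideas into a direct proof for finite braids.

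\subsection{Organization of this paper}
Section \ref{sec-bimodules} proves the bimodule form of Theorem \ref{thm-main}, and Section \ref{sec-mf} deduces the theorem from it. Besides textbook homological algebra, we use only the definitions of $C(\Gamma_0)$, $C(\Gamma_1)$, $\chi^0$ and $\chi^1$.

\section{Simplifying the Complexes of Bimodules}\label{sec-bimodules}

\subsection{The ring of a wide edge}
Let $\Bbbk=\C[a]$, $R=\Bbbk[y,z]$, $\Lambda=\Bbbk[y+z,yz]$ and $S=\Bbbk[x_1,x_2,x_3,x_4]$. All modules are graded. We regard an $S$-module as an $R$-bimodule: $y,z$ act on the left as $x_3,x_4$ and on the right as $x_1,x_2$. An unadorned $\otimes$ is the tensor product of bimodules over $R$. Consider the ring
\[
B=R\otimes_\Lambda R=S/(x_1+x_2-x_3-x_4,\ x_1x_2-x_3x_4).
\]
A $B$-module is a bimodule on which the left and right actions of $\Lambda$ agree. So a tensor product of $B$-modules is again a $B$-module, through the two outer actions of $R$.

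\begin{lemma}\label{lemma-free}
If a $B$-module $M$ has a basis $\{e_i\}$ as a left $R$-module, then $M\otimes B$ is a free $B$-module with basis $\{e_i\otimes1\}$.
\end{lemma}

\begin{proof}
The two actions of $\Lambda$ on $M$ agree, so $M\otimes B=M\otimes_\Lambda R=\bigoplus_i Re_i\otimes_\Lambda R$.
\end{proof}

Put $u=x_1-x_3$ and $v=x_1-x_4$. Eliminating $x_2$ gives $B=\Bbbk[x_3,x_4][x_1]/(uv)$. Hence $\{1,u\}$ is a left $R$-basis of $B$, and $B/uB=R$. With $U=uB$ and $V=B/vB$ we get exact sequences
\begin{equation}\label{eq-ses}
0\to U\to B\xrightarrow{m}R\to0,\qquad\qquad 0\to R\{q^2\}\xrightarrow{v}B\to V\to0,
\end{equation}
where $m$ is the quotient map. The bimodule $V$ is $R$ with its right action twisted by $y\leftrightarrow z$, and $U\cong V\{q^2\}$. Thus all the bimodules in \eqref{eq-ses} are free on each side, and tensoring with them is exact.

Moving $y$ or $z$ across a factor $U$ or $V$ exchanges the two variables. So, for $e$ in $U^{\otimes(l-1)}$ or $V^{\otimes(l-1)}$,
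\begin{equation}\label{eq-alternate}
\begin{aligned}
e\otimes u&=(e\otimes1)y-ey\otimes1=\delta_l\cdot(e\otimes1),\\
e\otimes v&=(e\otimes1)y-ez\otimes1=\delta_{l-1}\cdot(e\otimes1).
\end{aligned}
\end{equation}

\subsection{Simplifying the cubes}
The complexes of the two crossings are
\[
F=\big[B\xrightarrow{m}R\big],\qquad G=\big[R\xrightarrow{v}B\{q^{-2}\}\big],
\]
with $R$ in homological degree $0$. The vertices of the cubes $F^{\otimes n}$ and $G^{\otimes n}$ are the words of length $n$ in $B$ and $R$. We give an edge the sign $(-1)^j$, where $j$ is the number of letters $B$ to the right of the letter that changes. Other sign conventions give isomorphic complexes. We call $B^{\otimes l}\otimes R^{\otimes(n-l)}=B^{\otimes l}$ the $l$-th \emph{leading vertex}.

By \eqref{eq-ses}, the maps $U[1]\to F$ and $G\to V\{q^{-2}\}[-1]$ are quasi-isomorphisms. These are bounded complexes of bimodules free on each side, so the tensor powers
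\begin{equation}\label{eq-kunneth}
U^{\otimes n}[n]\to F^{\otimes n}\qquad\text{and}\qquad G^{\otimes n}\to V^{\otimes n}\{q^{-2n}\}[-n]
\end{equation}
are quasi-isomorphisms too. We recall one more standard fact.

\begin{lemma}\label{lemma-contractible}
Consider a short exact sequence of complexes of $B$-modules that splits in each degree. If its first or last term is a bounded exact complex of projective modules, then the map between the other two terms is a homotopy equivalence.
\end{lemma}

\begin{proof}
Such a sequence gives an exact triangle in the homotopy category, and a bounded exact complex of projective modules is contractible.
\end{proof}

\begin{proposition}\label{prop-bimodules}
For $n\geq1$, there are homotopy equivalences of complexes of graded $B$-modules
\begin{align}
F^{\otimes n}&\simeq\Big[B\{q^{2n-2}\}\xrightarrow{\delta_{n-1}}\cdots\xrightarrow{\delta_2}B\{q^2\}\xrightarrow{\delta_1}B\xrightarrow{m}R\Big],\label{eq-positive}\\
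G^{\otimes n}&\simeq\Big[R\xrightarrow{v}B\{q^{-2}\}\xrightarrow{\delta_1}B\{q^{-4}\}\xrightarrow{\delta_2}\cdots\xrightarrow{\delta_{n-1}}B\{q^{-2n}\}\Big],\label{eq-negative}
\end{align}
with $R$ in homological degree $0$.
\end{proposition}

\begin{proof}
Inside the leading vertices of $F^{\otimes n}$, take the submodules
\[
P_0=R,\qquad P_l=U^{\otimes(l-1)}\otimes B\quad(1\leq l\leq n).
\]
Since $m(U)=0$, the differential of the cube restricts to $\id\otimes m$ on $P_l$. This map has kernel $U^{\otimes l}$ and image $U^{\otimes(l-1)}\subset P_{l-1}$. So the $P_l$ form a subcomplex $P$ whose only homology is $U^{\otimes n}$, in degree $-n$. By \eqref{eq-kunneth}, $F^{\otimes n}/P$ is exact.

This quotient vanishes in degree $0$. In degree $-l<0$ it is the sum of $(B^{\otimes(l-1)}/U^{\otimes(l-1)})\otimes B$ and copies of $B^{\otimes(l-1)}\otimes B$. These are free $B$-modules by Lemma \ref{lemma-free}, because the words in $1$ and $u$ form a left $R$-basis of $B^{\otimes(l-1)}$ and one of them spans $U^{\otimes(l-1)}$. By Lemma \ref{lemma-contractible}, the inclusion $P\subset F^{\otimes n}$ is a homotopy equivalence.

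Lemma \ref{lemma-free} also shows that, for $l\geq1$, $P_l$ is freely generated over $B$ by $g_l=u^{\otimes(l-1)}\otimes1$, of $q$-degree $2l-2$. By \eqref{eq-alternate}, $dg_{l+1}=u^{\otimes l}=\delta_lg_l$. So $P$ is the right-hand side of \eqref{eq-positive}.

For $G^{\otimes n}$ we use a quotient in place of a subcomplex. Let
\[
Q_0=R,\qquad Q_l=V^{\otimes(l-1)}\otimes B\{q^{-2l}\}\quad(1\leq l\leq n),
\]
with differential $Q_l\twoheadrightarrow V^{\otimes l}\{q^{-2l}\}\xrightarrow{\id\otimes v}Q_{l+1}$. By \eqref{eq-ses}, this is a complex $Q$ whose only homology is $V^{\otimes n}\{q^{-2n}\}$, in degree $n$. Define $\rho:G^{\otimes n}\to Q$ to be the quotient map on the leading vertices and zero on the others. An edge ending at the $l$-th leading vertex inserts $v$ in some position $i\leq l$. If $i<l$, it starts at a non-leading vertex and $\rho$ kills its image. If $i=l$, it starts at the previous leading vertex and induces the differential of $Q$. So $\rho$ is a surjective chain map, and $\ker\rho$ is exact by \eqref{eq-kunneth}.

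In degree $0$, $\rho$ is the identity. In each other degree it is a surjection of free $B$-modules, so it splits and has projective kernel. By Lemma \ref{lemma-contractible}, $\rho$ is a homotopy equivalence. Finally, for $l\geq1$, $Q_l$ is freely generated by $h_l=1^{\otimes l}$, of $q$-degree $-2l$, and $dh_l=1^{\otimes l}\otimes v=\delta_lh_{l+1}$ for $l<n$ by \eqref{eq-alternate}. So $Q$ is the right-hand side of \eqref{eq-negative}.
\end{proof}

\section{Passing to Matrix Factorizations}\label{sec-mf}

It remains to apply an additive functor to Proposition \ref{prop-bimodules}. We work with the equivariant potential $p(x)=x^{N+1}-ax$ and specialize at the end. Put $w=p(x_1)+p(x_2)-p(x_3)-p(x_4)\in S$.

\subsection{Koszul factorizations}
Let $T$ be a polynomial ring over $S$, and suppose that $w=\sum_{i=1}^r c_if_i$ in $T$. The associated Koszul factorization is the exterior algebra $\bigwedge T^r$ with differential $\partial+\epsilon$. Here $\partial$ is contraction with $\mathbf{f}=(f_1,\dots,f_r)$ and $\epsilon$ is the wedge product with $(c_1,\dots,c_r)$. Projecting to exterior degree $0$ and reducing modulo $\mathbf{f}$ gives a map
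\[
\pi:{\textstyle\bigwedge}T^r\to T/(\mathbf{f}),
\]
which commutes with the differentials if the target has differential $0$.

By definition \cite{KR,Krasner-equi}, $C(\Gamma_0)$ and $C(\Gamma_1)\{q\}$ are Koszul factorizations over $S$, with
\[
\mathbf{f}=(x_1-x_3,\ x_2-x_4)\qquad\text{and}\qquad\mathbf{f}=(x_1+x_2-x_3-x_4,\ x_1x_2-x_3x_4)
\]
respectively. So $\pi$ maps $C(\Gamma_0)$ onto $M(\Gamma_0)=R$ and $C(\Gamma_1)$ onto $M(\Gamma_1)=B\{q^{-1}\}$.

The even maps $\chi^1$ and $\chi^0$ are defined by explicit matrices in \cite[Section 6]{KR} and \cite{Krasner-equi}. We need only the first rows of their matrices on the even part $\bigwedge^0\oplus\bigwedge^2$. In our marking,\footnote{The marks $x_3$ and $x_4$ are exchanged in \cite{KR}.} these rows are $(1,0)$ for $\chi^1$ and, modulo $x_1+x_2-x_3-x_4$, $(x_1-x_4,0)$ for $\chi^0$. In other words,
\begin{equation}\label{eq-chi}
\pi\circ\chi^1=m\circ\pi,\qquad\pi\circ\chi^0=v\circ\pi.
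\end{equation}

Now let $\Gamma=\Gamma_{i_1}\cdots\Gamma_{i_n}$ be any resolution of a $2$-braid, and let $T$ be the polynomial ring over $\Bbbk$ in all its marks. Up to a shift, $C(\Gamma)$ is the Koszul factorization over $T$ whose sequence $\mathbf{f}$ is the concatenation of the $n$ corresponding pairs. It is free over $S$, and its projection
\[
\pi:C(\Gamma)\to M(\Gamma)=M(\Gamma_{i_1})\otimes\cdots\otimes M(\Gamma_{i_n})
\]
is the tensor product of the projections of the factors. The sequence $\mathbf{f}$ is regular. Indeed, reading from the entrances, each pair involves two new variables. Its first entry is monic and linear in one of them. Once that variable is eliminated, its second entry is, up to sign, monic in the other.

The next lemma is the universal property of stabilization; compare \cite{Becker,CM}. Here $\Hom_S$ is the $\zed_2$-graded complex spanned by the homogeneous $S$-linear maps, with differential $D\phi=d\phi-(-1)^{|\phi|}\phi d$.

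\begin{lemma}\label{lemma-lift}
For any two resolutions $\Gamma'$ and $\Gamma$, the map
\[
\pi_*:\Hom_S(C(\Gamma'),C(\Gamma))\to\Hom_S(C(\Gamma'),M(\Gamma))
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $L=\ker\pi$. Since $C(\Gamma')$ is free over $S$, the map $\pi_*$ is onto, and we must show that its kernel $\Hom_S(C(\Gamma'),L)$ is exact. Since $\mathbf{f}$ is regular, $(L,\partial)$ is exact. Let $\phi:C(\Gamma')\to L$ be a nonzero homogeneous cycle, and let $\phi_j$ be its component of lowest exterior degree $j$ in $L$. The only part of $D$ that lowers this degree is $\partial$, so $\partial\phi_j=0$. By freeness, $\phi_j=\partial\psi$ for a homogeneous $\psi$ with values in exterior degree $j+1$. The cycle $\phi-D\psi$ then has values in exterior degrees greater than $j$. The exterior degree is bounded, so repeating this step shows that $\phi$ is a boundary.
\end{proof}

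\subsection{Simplifying $C(\mathsf{b}^{\pm n})$}
We can now finish the argument.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\alpha:M(\Gamma')\to M(\Gamma)$ be a homogeneous $S$-linear map. By Lemma \ref{lemma-lift}, there is an even morphism $\Phi(\alpha):C(\Gamma')\to C(\Gamma)$ of the same $q$-degree, unique up to homotopy, such that
\[
\pi\circ\Phi(\alpha)\simeq\alpha\circ\pi.
\]
By uniqueness, $\Phi$ respects sums and compositions, and it takes multiplication by an element of $S$ to multiplication by the same element. So $M(\Gamma)\mapsto C(\Gamma)$ defines an additive functor $\Phi$ from the category of formal finite direct sums of shifts of the $M(\Gamma)$, with all degree-preserving $S$-linear maps, to the homotopy category of graded matrix factorizations of $w$.

By \eqref{eq-chi} and uniqueness, $\Phi$ takes the edge maps $\id\otimes m\otimes\id$ and $\id\otimes v\otimes\id$ to $\id\otimes\chi^1\otimes\id$ and $\id\otimes\chi^0\otimes\id$. Since $\Phi(R)=C(\Gamma_0)$ and $\Phi(B)=C(\Gamma_1)\{q\}$, we obtain
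\[
C(\mathsf{b}^{n})=\Phi(F^{\otimes n})\{q^{n(N-1)}\},\qquad C(\mathsf{b}^{-n})=\Phi(G^{\otimes n})\{q^{-n(N-1)}\}.
\]
An additive functor preserves homotopy equivalences of complexes. Apply $\Phi$ and these shifts to \eqref{eq-positive} and \eqref{eq-negative}. The terms $B\{q^{2l-2}\}$ and $B\{q^{-2l}\}$ become $C(\Gamma_1)\{q^{s_l}\}$ and $C(\Gamma_1)\{q^{-s_l}\}$. The maps $m:B\to R$ and $v:R\to B\{q^{-2}\}$ become $\chi^1$ and $\chi^0$, and each $\delta_l$ is unchanged. This proves the theorem for the potential $x^{N+1}-ax$.

All the maps and homotopies obtained are $S$-linear and homogeneous. Setting $a=0$ in them gives the graded equivalences for $x^{N+1}$. Setting $a=1$ gives the filtered equivalences for $x^{N+1}-x$.
\end{proof}

\end{document}
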